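# A short proof of the local limit theorem for branching processes in varying environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia and Zhang recently proved a uniform local bound and a local limit theorem for branching processes in varying environments. We give a short, self-contained proof of their theorem at full strength. A Taylor expansion gives a pointwise estimate for the derivative of the generating function in the unit disc. One Cauchy integral, over the circle of radius $k/(k+1)$, then gives both assertions. A supplementary section weakens the moment hypothesis, so that the same proof also gives the Nagaev–Vakhtel theorem for aperiodic critical Galton–Watson processes with finite variance.

## 1. Introduction

### The theorem

Let $Y_1,Y_2,\dots$ be offspring variables with values in $\{0,1,2,\dots\}$, generating functions $f_r$, and means $m_r\in(0,\infty)$. Put $b_r=f_r''(1)$, $\mu_0=1$ and $\mu_n=m_1\cdots m_n$. The number $Z_{i,n}$ of descendants at time $n$ of one particle at time $i$ has generating function
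$$F_{i,n}=f_{i+1}\circ\cdots\circ f_n,\qquad F_{n,n}(s)=s .$$
Write $p_{i,n}(k)=\mathbb P(Z_{i,n}=k)$, $Q_{i,n}=\mathbb P(Z_{i,n}>0)$, and
$$M_{i,n}=\frac{\mu_n}{\mu_i},\qquad a_{i,n}=\sum_{r=i+1}^n M_{r-1,n}\,\frac{b_r}{2m_r^2}.$$
The hypotheses, labelled as in [6], are the following.

- **(B)** $0<\inf_n\mu_n\le\sup_n\mu_n<\infty$.
- **(C)** The function $V(x)=\sup_r\mathbb E[Y_r^2;Y_r>x]$ satisfies $\int_0^\infty \frac{V(x)}{1+x}\,dx<\infty$.
- **(D)** Every weak limit $Y_*$ of a subsequence of $(Y_r)$ has $\operatorname{Var}Y_*>0$ and $\gcd\{k\ge1:\mathbb P(Y_*=k)>0\}=1$.

**Theorem 1** (Xia and Zhang [6, Theorem 1.1]). *Assume (B), (C) and (D). There is a constant $C$ such that*
$$\sup_{k\ge1}p_{i,n}(k)\le\frac{C}{(n-i+1)^2},\qquad 0\le i<n. \tag{1}$$
*Moreover, for every $L_0>0$,*
$$\lim_{N\to\infty}\ \sup_{\substack{i\ge0,\ n-i\ge N\\ N\le k\le L_0(n-i)}}\left|\frac{a_{i,n}^2}{M_{i,n}}\,e^{k/a_{i,n}}\,p_{i,n}(k)-1\right|=0. \tag{2}$$

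In particular, $p_{0,n}(k)\sim\mu_n a_{0,n}^{-2}e^{-k/a_{0,n}}$ as $n,k\to\infty$ with $k/n$ bounded.

### Earlier work

In a constant, critical, aperiodic environment, (2) was proved by Kesten, Ney and Spitzer [3] under the condition $\mathbb E[Y_1^2\log(1+Y_1)]<\infty$. This is what (C) means in that case. Nagaev and Vakhtel [4] proved (1) and (2) in a constant environment assuming only finite variance. See [5] for more history and for processes with immigration. In varying environments, Kersting [2] proved survival asymptotics and Yaglom's limit law in great generality.

To my knowledge, the only previous proof of Theorem 1 is that of [6], which uses thirteen lemmas and a proposition. It works in the Banach algebra of absolutely summable power series and relies on Wiener's inversion theorem and Kersting's shape-function inequalities. It expands the conditional generating functions to second order, derives a product recursion for certain correction factors, and proves that these factors form a relatively compact subset of $\ell^1$.

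### What is new

**A simpler proof of Theorem 1 (Section 2).** None of the tools just listed is needed, and no result on branching processes is quoted. Write $F,M,a$ for $F_{i,n},M_{i,n},a_{i,n}$, and let $h=n-i$. We show that
$$\left|F'(s)-\frac{M}{(1+a(1-s))^2}\right|\le\frac{C}{h^2}\cdot\frac{\delta_h+\eta(|1-s|)}{|1-s|^2},\qquad |s|<1, \tag{3}$$
for all large $h$, where $\delta_h\to0$, $\eta$ is bounded, and $\eta(0+)=0$. On the circle $|s|=k/(k+1)$, the mean of $|1-s|^{-2}$ is at most $k+1$. This cancels the factor $k$ in the coefficient $k\,p_{i,n}(k)$ of $F'$. All values of $k$, including $k=o(h)$, are therefore handled at once.

**A weaker hypothesis (Section 3).** Changing one estimate gives the following result, which contains both Theorem 1 and the aperiodic case of the theorem of [4].

**Theorem 2.** *Theorem 1 remains true when (C) is replaced by the strictly weaker condition*

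- **(C′)** *There is a nonnegative integer-valued $Y$ with $\mathbb EY^2<\infty$ and $\mathbb P(Y_r>j)\le\mathbb P(Y>j)$ for all $r,j$.*

Several ingredients are borrowed, although all are proved here. The shape function and identity (4) below are classical; see [2, Lemma 5]. Comparison with a linear fractional function, and the use of $F'$ on the unit circle, go back to [3, 4]. The modulus $\omega$, the functions $H_r$ and $G_r$, and the subsequence argument in Lemma 1 are adapted from [6]. Integrating at distance about $1/k$ from a singularity is a standard device in coefficient asymptotics [1].

## 2. Proof of Theorem 1

The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on the environment and may change from line to line. By (B), all $m_r$ and $M_{i,n}$ lie in $[c,C]$. Since $V$ is constant on each interval $[j,j+1)$, condition (C) says that $\sum_{j\ge0}V(j)/(j+1)<\infty$. In particular, $\sup_r\mathbb EY_r^2=V(0)<\infty$.

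### 2.1. Two identities

For $|z|\le1$ put
$$H_r(z)=\sum_{j\ge0}\mathbb P(Y_r>j)z^j,$$
so that $1-f_r(z)=(1-z)H_r(z)$ and $H_r(1)=m_r$. For $|z|<1$ we have $|f_r(z)|\le f_r(|z|)<1$, so we may define the shape function
$$\varphi_r(z)=\frac1{1-f_r(z)}-\frac1{m_r(1-z)}=\frac{m_r-H_r(z)}{m_r(1-z)H_r(z)}.$$

Throughout, $|s|<1$, $h=n-i$ and $s_r=F_{r,n}(s)$. Thus $s_n=s$ and $s_{r-1}=f_r(s_r)$. By the definition of $\varphi_r$,
$$\frac{M_{r-1,n}}{1-s_{r-1}}-\frac{M_{r,n}}{1-s_r}=M_{r-1,n}\,\varphi_r(s_r).$$
Summing over $i<r\le n$ gives
$$\frac{M_{i,n}}{1-F_{i,n}(s)}=\frac1{1-s}+\sum_{r=i+1}^nM_{r-1,n}\,\varphi_r(s_r). \tag{4}$$
Also $1-F_{i,n}(s)=(1-s)\prod_r H_r(s_r)$, and $F_{i,n}'(s)=\prod_r f_r'(s_r)$ by the chain rule. Hence
$$M_{i,n}(1-s)^2F_{i,n}'(s)=(1-F_{i,n}(s))^2\,\Pi(s),\qquad \Pi(s):=\prod_{r=i+1}^n\frac{m_rf_r'(s_r)}{H_r(s_r)^2}. \tag{5}$$

### 2.2. Crude bounds

**Lemma 1.** *There are $R$ and $c>0$ such that $\mathbb P(Y_r\ne1)\ge c$ and $\min_{|z|\le1}|H_r(z)|\ge c$ for all $r>R$.*

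*Proof.* If $\mathbb P(Y_r\neq1)\to0$ along a subsequence, then the constant $1$ is a weak limit, contrary to (D).

Suppose that $H_r(z_r)\to0$ along a subsequence, with $|z_r|\le1$. The second moments are bounded, so along a further subsequence $Y_r\Rightarrow Y_*$ and $z_r\to z$. Since $\mathbb P(Y_r>j)\le V(0)/(j+1)^2$, the functions $H_r$ converge uniformly on the closed disc to the corresponding function $H_*$ of $Y_*$. Thus $H_*(z)=0$, and so $\mathbb Ez^{Y_*}=1$. As $|z|\le1$, this forces $z^k=1$ for every $k$ in the support of $Y_*$. By (D), $z=1$. But $H_*(1)=\lim m_r>0$, a contradiction. ∎

**Lemma 2.** *For all $0\le i\le n$ we have $ch-C\le a_{i,n}\le Ch$, $\;Q_{i,n}\le C/(h+1)$, and*
$$|1-F_{i,n}(s)|\le C\min\Big\{|1-s|,\ \frac1{h+1}\Big\}. \tag{6}$$

*Proof.* Let $d_r=\mathbb E(Y_r-1)_+=\sum_{j\ge1}\mathbb P(Y_r>j)$. Then
$$2d_r=\mathbb E|Y_r-1|+(m_r-1),\qquad \frac{m_r-1}{\mu_r}=\frac1{\mu_{r-1}}-\frac1{\mu_r}.$$
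By Lemma 1 and (B),
$$\sum_{r=i+1}^n\frac{2d_r}{\mu_r}\ge\sum_{r=i+1}^n\frac{\mathbb P(Y_r\ne1)}{\mu_r}+\frac1{\mu_i}-\frac1{\mu_n}\ge ch-C.$$
Hence $\sum_{r=i+1}^n d_r\ge ch-C$. Since $2d_r\le b_r\le V(0)$, the bounds on $a_{i,n}$ follow.

For $0\le z<1$ we have $0<H_r(z)\le m_r$ and
$$m_r-H_r(z)=\sum_{j\ge1}\mathbb P(Y_r>j)(1-z^j)\ge(1-z)d_r.$$
Thus $\varphi_r(z)\ge d_r/m_r^2$. Now (4) at $s=0$ gives $M_{i,n}/Q_{i,n}\ge\max\{1,ch-C\}$, which proves the bound on $Q_{i,n}$. Finally,
$$|1-F_{i,n}(s)|\le\mathbb E|1-s^{Z_{i,n}}|\le\min\{M_{i,n}|1-s|,\ 2Q_{i,n}\}.\qquad∎$$

These lemmas give an $h_0\ge1$ such that, whenever $h\ge h_0$,
$$ch\le a_{i,n}\le Ch\qquad\text{and}\qquad |H_r(s_r)|\ge c\quad(i<r\le n,\ |s|<1). \tag{7}$$
For $r>R$, the last bound is Lemma 1. For the finitely many $r\le R$, it holds because $H_r$ is continuous, $H_r(1)>0$, and $|1-s_r|\le C/(h_0-R+1)$ by (6).

For $h<h_0$, assertion (1) is trivial. From now on assume $h\ge h_0$, and drop the subscripts $i,n$ from $F$, $M$, $a$ and $p$.

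### 2.3. Taylor expansion

For $t\ge0$ let
$$\omega(t)=t+\sup_r\mathbb E\big[Y_r^2\min\{1,tY_r\}\big].$$
This function is finite and nondecreasing, and $\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$. For integers $\ell\ge1$ we have $\min\{\ell,Y_r\}=\sum_{0\le j<\ell}\mathbf 1_{\{Y_r>j\}}$. Therefore
$$\sum_{\ell\ge1}\frac{\omega(1/\ell)}{\ell}\le\sum_{\ell\ge1}\frac1{\ell^2}\Big(1+\sum_{0\le j<\ell}V(j)\Big)\le2+2\sum_{j\ge0}\frac{V(j)}{j+1}<\infty.$$
In particular, $\omega(0+)=0$. Define
$$\delta_h=\frac1h\sum_{\ell=1}^h\omega(1/\ell),\qquad \eta(t)=\sum_{\ell\ge1}\frac{\omega(\min\{t,1/\ell\})}{\ell}.$$
Then $\delta_h\to0$. The function $\eta$ is bounded and nondecreasing, and $\eta(0+)=0$ by dominated convergence.

**Lemma 3.** *For $h\ge h_0$ and $|s|<1$,*
$$\left|\frac M{1-F(s)}-\frac1{1-s}-a\right|\le Ch\delta_h,\qquad |\Pi(s)-1|\le C\eta(|1-s|).$$

*Proof.* Let $|z|<1$, $u=1-z$ and $w=\omega(|u|)$, so that $|u|\le w\le C$. From $|1-z^j|\le\min\{2,j|u|\}$ we get $|f_r''(z)-b_r|\le2w$. Integrating once and twice along the segment from $1$ to $z$ gives
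$$f_r'(z)=m_r-b_ru+O(|u|w),\qquad H_r(z)=m_r-\tfrac12b_ru+O(|u|w).$$
The constant and linear terms cancel in $m_rf_r'-H_r^2$, so
$$m_rf_r'(z)-H_r(z)^2=O(|u|w). \tag{8}$$

Now take $z=s_r$ with $i<r\le n$, and put $\ell=n-r+1\in\{1,\dots,h\}$. By (7) and the expansion of $H_r$,
$$\varphi_r(s_r)=\frac{b_r/2+O(w)}{m_rH_r(s_r)}=\frac{b_r}{2m_r^2}+O(w). \tag{9}$$
By (6), $|u|\le C/\ell$ and $w\le C\omega(\min\{|1-s|,1/\ell\})$. Substituting (9) into (4) therefore proves the first assertion. Summing (8) gives
$$S(s):=\sum_{r=i+1}^n\big|m_rf_r'(s_r)-H_r(s_r)^2\big|\le C\eta(|1-s|). \tag{10}$$
By (7) and the inequality $|\prod_r(1+x_r)-1|\le\exp(\sum_r|x_r|)-1$, we have $|\Pi(s)-1|\le e^{CS(s)}-1$. Since $\eta$ is bounded, the second assertion follows. ∎

### 2.4. One Cauchy integral

Put
$$U(s)=1-F(s),\qquad L(s)=\frac{M(1-s)}{1+a(1-s)}.$$
The real part of $M/L=a+1/(1-s)$ exceeds $a$. So (6) and (7) give $|U|,|L|\le C/h$. By Lemma 3,
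$$|U-L|=|UL|\,\Big|\frac1U-\frac1L\Big|\le\frac{C\delta_h}{h}.$$
Consider
$$D(s):=F'(s)-\frac M{(1+a(1-s))^2}=\sum_{k\ge1}k\big(p(k)-g(k)\big)s^{k-1},\qquad g(k):=\frac{Ma^{k-1}}{(1+a)^{k+1}}.$$
By (5),
$$M(1-s)^2D=U^2\Pi-L^2=U^2(\Pi-1)+(U-L)(U+L).$$
With the bounds above and Lemma 3, this proves (3). Treating the cases $|1-s|\le\tau$ and $|1-s|>\tau$ separately, we deduce that for every $\tau>0$,
$$|D(s)|\le\frac C{h^2}\left(\frac{\delta_h+\eta(\tau)}{|1-s|^2}+\frac1{\tau^2}\right).$$

Given $k\ge1$, apply Cauchy's formula on the circle $|s|=\rho:=k/(k+1)$. It shows that $k|p(k)-g(k)|$ is at most $\rho^{1-k}$ times the mean of $|D|$ on this circle, and $\rho^{1-k}\le e$. By Parseval's identity, the mean of $|1-s|^{-2}$ on the circle is $\sum_{j\ge0}\rho^{2j}\le k+1$. Taking $\tau=k^{-1/3}$, we obtain
$$|p(k)-g(k)|\le\frac C{h^2}\Big(\delta_h+\eta(k^{-1/3})+k^{-1/3}\Big)\qquad(h\ge h_0,\ k\ge1). \tag{11}$$

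The bracket in (11) is bounded, and $g(k)\le M/(1+a)^2\le C/h^2$. This proves (1).

If $k\le L_0h$, then $k/a\le L_0/c$ by (7). With constants now allowed to depend on $L_0$,
$$\frac{a^2}Me^{k/a}=O(h^2),\qquad \frac{a^2}Me^{k/a}g(k)=e^{k/a}\Big(1+\frac1a\Big)^{-k-1}=1+O(1/h).$$
The bracket in (11) does not depend on $i$ and tends to $0$ as $h,k\to\infty$. Multiplying (11) by $a^2e^{k/a}/M$ therefore proves (2). The proof of Theorem 1 is complete. ∎

## 3. Supplement: proof of Theorem 2

This section is not needed for Theorem 1.

**(C′) is strictly weaker than (C).** Under (C), define $Y$ by
$$\mathbb P(Y>j)=\sup_r\mathbb P(Y_r>j)\le \frac{V(j)}{(j+1)^2},\qquad j\ge0.$$
Then $\mathbb EY^2=\sum_{j\ge0}(2j+1)\mathbb P(Y>j)<\infty$, so (C′) holds. In a constant environment, (C′) means $\mathbb EY_1^2<\infty$, whereas the integral in (C) equals $\mathbb E[Y_1^2\log(1+Y_1)]$.

**Reduction to one estimate.** Assume (B), (C′) and (D). Section 2 used (C) for only three purposes:

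1. to bound the second moments;
2. to show that $\omega(0+)=0$;
3. to obtain (10) with some bounded nondecreasing $\eta$ satisfying $\eta(0+)=0$.

The first two follow from $\mathbb EY_r^2\le\mathbb EY^2$ and $\omega(t)\le t+\mathbb E[Y^2\min\{1,tY\}]$. In particular, Lemmas 1 and 2 and formulas (4)–(9) remain valid. It remains to prove (10), for $h\ge h_0$, with a new $\eta$.

Put
$$G_r(z)=\frac{m_r-H_r(z)}{1-z}=\sum_{j\ge0}\mathbb E(Y_r-j-1)_+\,z^j .$$
The $j$th coefficient is at most $\gamma_j:=\mathbb E(Y-j-1)_+$, and $\sum_j\gamma_j=\frac12\mathbb E[Y(Y-1)]<\infty$. With $u=1-z$, we have $H_r=m_r-uG_r$ and $f_r'=m_r-2uG_r+u^2G_r'$. Hence
$$|m_rf_r'(z)-H_r(z)^2|=|u|^2\,|m_rG_r'(z)-G_r(z)^2|\le C|u|^2\Big(1+\sum_{j\ge1}j\gamma_j|z|^{j-1}\Big). \tag{12}$$

**Location of the points $s_r$.** For $i<r\le n$ write $\ell=n-r+1$, $t=|1-s|$ and $x_\ell=\min\{t,1/\ell\}$. Note that
$$\sum_{\ell\ge1}x_\ell^2\le\int_0^\infty\min\{t,1/x\}^2\,dx=2t.$$
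By (9), the summands in (4) are bounded. So (4), with $r$ in place of $i$, gives $1/|1-s_r|\le C(1/t+\ell)$. Together with (6), this yields
$$cx_\ell\le|1-s_r|\le Cx_\ell .$$
Let $u=1-s_r$ and $Q=Q_{r,n}$. Then $|Q-u|=|F_{r,n}(s)-F_{r,n}(0)|\le Q$, that is, $|u|^2\le2Q\operatorname{Re}u$. Since $Q\le C/\ell$, there is a constant $\ell_0$ such that
$$1-|s_r|^2=2\operatorname{Re}u-|u|^2\ge(1/Q-1)|u|^2\ge c\,\ell x_\ell^2\qquad(\ell\ge\ell_0).$$
As $\ell x_\ell^2\le1$, it follows that $|s_r|^{j-1}\le Ce^{-cj\ell x_\ell^2}$ for $j\ge1$ and $\ell\ge\ell_0$.

**Summation.** By (8), the terms of $S(s)$ with $\ell<\ell_0$ total $O(t)$. Applying (12) to the other terms gives
$$S(s)\le Ct+C\sum_{j\ge1}\gamma_jA_j,\qquad A_j:=\sum_{\ell\ge1}jx_\ell^2e^{-cj\ell x_\ell^2}.$$
Dropping the exponential gives $A_j\le2jt$. We also have $A_j\le C$. Indeed, the terms with $x_\ell=t$ total at most $jt^2/(e^{cjt^2}-1)\le1/c$. Every other term equals
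$$j\ell^{-2}e^{-cj/\ell}\le C\min\{1/j,\ j/\ell^2\},$$
and these bounds sum over $\ell$ to at most $2C$. Since $t\le2$, estimate (10) holds with
$$\eta(t)=\min\{1,t\}+\sum_{j\ge1}\gamma_j\min\{1,jt\}.$$
This function is bounded and nondecreasing, and $\eta(0+)=0$ by dominated convergence. Theorem 2 follows. ∎

An aperiodic critical Galton–Watson process with variance $\sigma^2\in(0,\infty)$ satisfies (B), (C′) and (D), with $M_{0,n}=1$ and $a_{0,n}=\sigma^2n/2$. Theorem 2 thus recovers the results of Nagaev and Vakhtel in this case: $\sup_{n,k\ge1}n^2\,\mathbb P(Z_{0,n}=k)<\infty$, and
$$\mathbb P(Z_{0,n}=k)\sim\frac4{\sigma^4n^2}\exp\Big(-\frac{2k}{\sigma^2n}\Big)$$
as $n,k\to\infty$ with $k/n$ bounded.
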